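\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Nb}{\overline{\mathbf N}}
\newcommand{\MM}{\mathcal M}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\red}{\longrightarrow}
\newcommand{\ex}[1]{\mathbb{#1}}
\newcommand{\I}{\mathbf I}
\newcommand{\one}{\mathtt 1}
\newcommand{\rl}[1]{[\mathtt{#1}]}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\underline{#1}}

\title{Non-Deterministic Functions as Compact Sets:\\
Failure, Full Abstraction, and Must-Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
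We study the resource $\lambda$-calculus from the \emph{demonic} point of view, in which a property has to hold on every branch of a computation. We introduce non-idempotent intersection types that form a compact space, and prove that a term is untypable exactly when all its branches fail. The resulting model is \emph{fully abstract} for the observation of failure, with no operators added to the calculus. Its definable elements are exactly the effectively closed sets of types. We then characterize \emph{must-solvability}, a problem left open by Pagani and Ronchi Della Rocca in 2010: a term is must-solvable if and only if it has a typing all of whose derivations are finite. Finally, we show that must-solvability is undecidable even for sums of terms whose only redex is $\Omega$.
\end{abstract}

\section*{Introduction}

The resource $\lambda$-calculus grew out of Boudol's analysis~\cite{Bou93} of Milner's encoding of functions as processes~\cite{Mil92}. It took its present form~\cite{Tra11,PT09} as a syntax for the differential $\lambda$-calculus~\cite{ER03}. A function is applied to a bag of resources, each of which is linear or reusable. Evaluation is \emph{non-deterministic}, because resources can be distributed in several ways. It may also \emph{fail}, because there can be too few or too many of them.

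Paulus, Nantes-Sobrinho, and P\'erez~\cite{PNP23} showed that both phenomena can be read as session protocols. Their encoding is guided by non-idempotent intersection types, which exclude failure in well-typed terms. They leave full abstraction open, observing that it calls for a behavioral theory of terms that can fail. This raises two questions about functions. Can types say \emph{exactly} which terms fail? And when do two terms fail in the same contexts? We answer both for the full resource calculus, one of the calculi from which theirs is derived.

These questions are demonic: a term fails when all its branches do. The established semantic theory is mostly angelic. Pagani and Ronchi Della Rocca characterized \emph{may-solvability} by finite intersection types~\cite{PR10a}, but obtained only a partial result for \emph{must-solvability} and posed its characterization as an open problem~\cite{PR10b}. For may-observations, the relational model is fully abstract once test operators are added to the calculus~\cite{BCEM12}, and is not fully abstract without them~\cite{Bre13}.

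\paragraph{Contributions}
We define a system of \emph{compact intersection types} and prove the following.
\begin{enumerate}
\item \textbf{Types characterize failure.} An expression reduces to the empty sum if and only if it has no typing (Theorem~\ref{t:fail}).
\item \textbf{Full abstraction and universality.} Inclusion of typings is the contextual preorder determined by failure (Theorem~\ref{t:fa}). The meanings of closed terms are exactly the effectively closed sets of types (Theorem~\ref{t:univ}).
\item \textbf{A characterization of must-solvability.} An expression is must-solvable if and only if one of its typings has only finite derivations (Theorem~\ref{t:must}).
\item \textbf{A limit on syntactic characterizations.} Must-solvability is $\Sigma^0_1$-complete on expressions whose only redex is $\Omega$ (Theorem~\ref{t:undec}). On the same expressions, may-solvability can be read off the syntax.
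\end{enumerate}
To our knowledge, (2) gives the first fully abstract model of the calculus with reusable resources and no extra operators. The observation matters: we prove full abstraction for failure, not for may- or must-solvability. Also, failure here is the eager failure of~\cite{PR10a}, whereas that of~\cite{PNP23} is lazy. We make no claim about the encoding of~\cite{PNP23} itself.

The main difficulty is that a term can avoid failure by running forever. Such a term must be typed although it never reaches a normal form from which a typing could be built.

\paragraph{Organization}
\S\,\ref{s:key} explains the ideas, \S\,\ref{s:calc} recalls the calculus, and \S\,\ref{s:types} defines the types. We treat failure in \S\,\ref{s:fail}, full abstraction in \S\,\ref{s:fa}, and must-solvability in \S\,\ref{s:must}. Related work and conclusions are in \S\,\ref{s:rw} and \S\,\ref{s:concl}. The technical lemmas on multisets and substitution are proved in the appendices.

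\section{Overview of Key Ideas}\label{s:key}

\paragraph{Failure and divergence.}
The identity $\I$ uses one resource, so $\I[y,z]$ reduces to the empty sum $0$. Failure propagates from every linear position: $\Omega[\I[y,z]]$ also reduces to $0$. The term $\Omega[x]$ diverges without failing, and it needs exactly one resource for $x$. Divergent terms can therefore have different meanings.

\paragraph{Infinite multisets.}
Let $W=\lambda f.f[f^!][x]$ and $U=W[W^!]$. Then $U\red U[x]\red U[x][x]\red\cdots$. The term $U$ never fails, but no finite supply of resources for $x$ satisfies it. A typing of $U$ must give $x$ an infinite multiset of types.

\paragraph{Compactness.}
We regard two types as close when they agree to a large depth, counting resources up to a large threshold. This makes the space of types compact. Every term has an \emph{approximate} typing if we ignore mismatches at its redexes. Each time we undo a complete development, the mismatches move one level deeper. A term that never fails thus has arbitrarily accurate typings, and a limit of these is an exact typing.

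\paragraph{Filters.}
For each clopen set of types, we combine $\eta$-expansions of the identity into a term that lets exactly those types through. The types of a closed term form a closed set, so these filters detect every difference between meanings.

\paragraph{Must-solvability.}
The sum $x+\Omega[x,x]$ is must-solvable: supplying one linear $\I$ for $x$ makes the divergent branch fail. The sum $x+\Omega[x]$ is not. In the type system, divergence shows up as an infinite derivation. The typing $x:[a]\vdash\,\cdot:a$ has only a finite derivation for the first sum, whereas every typing of the second has an infinite one.

\section{$\Lambda^r$: A $\lambda$-calculus with Linear and Reusable Resources}\label{s:calc}

\subsection{Syntax}

\begin{defi}[Syntax of $\Lambda^r$]
Terms, bags, and expressions are given by
\[
M,N,L::=x\mid\lambda x.M\mid M\,B\qquad
B::=\one\mid[L]\mid[N^!]\mid B\cdot B\qquad
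\ex M::=0\mid M\mid\ex M+\ex M.
\]
The operations $\cdot$ and $+$ are associative and commutative, with units $\one$ and $0$. We work up to $\alpha$-conversion.
\end{defi}

All constructs extend to sums by linearity, except that $[(N_1+\dots+N_k)^!]$ means $[N_1^!,\dots,N_k^!]$. In particular $[0^!]=\one$. Every bag has the form $[L_1,\dots,L_k,\ex E^!]$.

A \emph{context} $C$ is a term with one hole. Filling it, written $C\plug{\ex M}$, may capture variables. A context is \emph{linear} if its hole is not under a~$!$.

\begin{nota}
For terms $M,N$ we write $M\,N$ for $M[N^!]$. This embeds the ordinary $\lambda$-calculus. We put $\I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.
\end{nota}

\subsection{Reduction Semantics}

Let $B=[L_1,\dots,L_k,\ex E^!]$, with $x$ not free in $B$. For $S\subseteq\{1,\dots,k\}$, let $B_S$ be the bag consisting of $\ex E^!$ and the $L_l$ with $l\in S$. For a term or bag $A$, the result $A^S$ of substituting $B_S$ for $x$ is defined by
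\begin{gather*}
x^S=\begin{cases}\ex E&S=\emptyset\\ L_l&S=\{l\}\\0&\text{otherwise}\end{cases}
\qquad\qquad
A^S=\begin{cases}A&S=\emptyset\\0&\text{otherwise}\end{cases}
\quad(A=\one\text{ or }A=y\ne x)\\[1mm]
(\lambda y.M)^S=\lambda y.M^S\qquad [L]^S=[L^S]\qquad
[N^!]^S=\sum_{\{S_1,\dots,S_r\}}[N^{S_1},\dots,N^{S_r},(N^\emptyset)^!]\\
(M\,A)^S=\sum_{S=S_1\uplus S_2}M^{S_1}A^{S_2}\qquad
(A\cdot A')^S=\sum_{S=S_1\uplus S_2}A^{S_1}\cdot A'^{S_2}.
\end{gather*}
The sum for $[N^!]$ ranges over the partitions of $S$ into non-empty blocks. We put $M\{B/x\}=M^{\{1,\dots,k\}}$. This is the usual operation of~\cite{PT09,PR10a}, linear substitution of each $L_l$ followed by ordinary substitution of $\ex E$, written in one pass.

Reduction is given by
\[
C\plug{(\lambda x.M)\,B}+\ex L\ \red\ C\plug{M\{B/x\}}+\ex L .
\]
The relation $\red^*$ is compatible with all constructs, and it is $\beta$-reduction on ordinary $\lambda$-terms. A redex is \emph{outer} if it is not under a~$!$. A term without outer redexes is an \emph{outer normal form}. It has the shape $\lambda\vec x.y\,B_1\cdots B_k$, where all linear resources in the $B_i$ are outer normal forms.

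\begin{defi}[Observations]\label{d:obs}
An expression $\ex M$ \emph{fails} if $\ex M\red^*0$. We write $\ex M\sqsubseteq\ex M'$ if, for every context $C$, failure of $C\plug{\ex M'}$ implies failure of $C\plug{\ex M}$.

An expression $\ex M$ is \emph{must-solvable} if $C\plug{\ex M}\red^*\I+\dots+\I$, with at least one summand, for some linear context $C$.
\end{defi}

One may also require the solving context to be applicative, that is, to have its hole outside all bags. Theorem~\ref{t:must} shows that this makes no difference.

\section{Compact Intersection Types}\label{s:types}

\subsection{Multisets}\label{ss:multi}

A \emph{space} is a compact metrizable space with a basis of clopen sets. An example is $\Nb=\mathbf N\cup\{\infty\}$. A \emph{family} is indexed by a set of cardinality at most $\mathfrak c=2^{\aleph_0}$.

\begin{defi}[Multisets]
A \emph{multiset} on a space $X$ is a finitely additive function $\mu$ from the clopen subsets of $X$ to $\Nb$, with $\mu(\emptyset)=0$. The multisets form a space $\MM(X)$ under pointwise convergence.
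\end{defi}

Indeed, $\MM(X)$ is closed in a countable power of $\Nb$. Sums of families of multisets are taken pointwise, and binary sum is continuous. We write $[a_i]_{i\in I}$ for the multiset that counts the indices $i$ with $a_i\in U$, for each clopen $U$. We put $|\mu|=\mu(X)$. For closed $R\subseteq X$, let $\MM_R$ consist of the multisets that vanish on every clopen set disjoint from $R$.

Different infinite families can determine the same multiset. The third part of the next lemma lets us match their members nevertheless.

\begin{lem}\label{l:multi}
Let $X,Y,Z$ be spaces, and let $f:Y\to\MM(X)$ and $g:Z\to X$ be continuous.
\begin{enumerate}
\item $\MM_R$ is closed and consists of the multisets $[a_i]_{i\in I}$ with all $a_i\in R$. The operation $R\mapsto\MM_R$ commutes with decreasing intersections of closed sets.
\item The sum $\sum_{i}f(y_i)$ depends only on $[y_i]_{i\in I}$, and does so continuously.
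\item Let $(y_i)_{i\in I}$ and $(z_j)_{j\in J}$ be families in closed sets $R\subseteq Y$ and $R'\subseteq Z$, with $\sum_if(y_i)=[g(z_j)]_{j\in J}$. The families can be enlarged within $R$ and $R'$, without changing their multisets, so that $J=\biguplus_{i\in I}J_i$ and $f(y_i)=[g(z_j)]_{j\in J_i}$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof (Sketch)]
For (3), add $\mathfrak c$ copies of every cluster point. A family saturated in this way is determined by its multiset. The full proof is in Appendix~\ref{a:multi}.
\end{proof}

Since $\Nb$ is the space of multisets on a point, (2) also applies to sums of numbers.

\subsection{Types}

Define finite sets by $D_0=\{\bullet\}$ and $D_{n+1}=\{0,\dots,n+1\}^{D_n}\times D_n$. Define surjections $p_n:D_{n+1}\to D_n$ by taking $p_0$ constant and
\[
p_{n+1}(m,d)=(m',p_n(d)),\qquad m'(c)=\min\Big(n+1,\sum_{p_n(c')=c}m(c')\Big).
\]

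\begin{defi}[Types]
The space $D$ of \emph{types} is the inverse limit of the $D_n$. We write $a|_n\in D_n$ for the components of $a$, and $a\equiv_nb$ if $a|_n=b|_n$. The \emph{$n$-classes} are the sets $U_c=\{a:a|_n=c\}$ with $c\in D_n$. For $\mu\in\MM(D)$ and $a\in D$, the type $\mu\to a$ is given by
\[
(\mu\to a)|_{n+1}=\big(c\mapsto\min(n+1,\mu(U_c)),\ a|_n\big).
\]
\end{defi}

Every clopen set is a union of $n$-classes for all large $n$, so the map $(\mu,a)\mapsto(\mu\to a)$ is injective. It is continuous, and its image meets every class. By compactness, it is a homeomorphism $\MM(D)\times D\cong D$.

Write $\mu\approx_n\nu$ if $\mu$ and $\nu$ agree on all $n$-classes. This relation is preserved by arbitrary sums, and
\begin{equation}\label{e:contr}
\mu\approx_n\nu\ \text{ and }\ a\equiv_nb\quad\Longrightarrow\quad(\mu\to a)\equiv_{n+1}(\nu\to b).
\end{equation}
The relations $\equiv_n$ make $D$ a complete ultrametric space. By \eqref{e:contr} and Banach's theorem, there is a type $\iota$ with $\iota=[\iota]\to\iota$.

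\subsection{Type System}\label{ss:system}

An \emph{environment} $\Gamma$ assigns a multiset on $D$ to each variable, and the empty multiset to all but finitely many. Environments are added pointwise. The notation $\Gamma,x:\mu$ presupposes $\Gamma(x)=[\,]$. The rules are in Fig.~\ref{f:rules}. Judgments carry a \emph{size} $s\in\Nb$, which we omit when it is irrelevant.

\begin{figure}[t]
\begin{gather*}
\rl{T{:}var}\ \frac{}{x:[a]\vdash^0x:a}\qquad
\rl{T{:}abs}\ \frac{\Gamma,x:\mu\vdash^sM:a}{\Gamma\vdash^s\lambda x.M:\mu\to a}\qquad
\rl{T{:}sum}\ \frac{\Gamma\vdash^sM:a}{\Gamma\vdash^sM+\ex M:a}\\[2mm]
\rl{T{:}app}\ \frac{\Gamma\vdash^sM:\mu\to a\qquad\Delta\vdash^tB:\mu}{\Gamma+\Delta\vdash^{s+t+|\mu|+1}M\,B:a}\qquad
\rl{T{:}bag}\ \frac{\Gamma\vdash^sB:\mu\qquad\Delta\vdash^tB':\nu}{\Gamma+\Delta\vdash^{s+t}B\cdot B':\mu+\nu}\\[2mm]
\rl{T{:}1}\ \frac{}{\vdash^0\one:[\,]}\qquad
\rl{T{:}lin}\ \frac{\Gamma\vdash^sL:a}{\Gamma\vdash^s[L]:[a]}\qquad
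\rl{T{:}!}\ \frac{(\Gamma_i\vdash^{s_i}N:a_i)_{i\in I}}{\sum_i\Gamma_i\vdash^{\sum_is_i}[N^!]:[a_i]_{i\in I}}
\end{gather*}
\caption{Typing rules for $\Lambda^r$. Sums of bags are typed like sums of terms.}\label{f:rules}
\end{figure}

Derivations are defined inductively, but may be infinitely wide. A derivation for an expression is \emph{finite} if its size is finite. Equivalently, each instance of $\rl{T{:}!}$ in it has finitely many premises. If $\Gamma\vdash^sM:a$, a direct induction shows that $\Gamma$ is empty outside the free variables of $M$ and that $\sum_x|\Gamma(x)|\le s+1$.

\begin{defi}[Meaning]
A \emph{typing} of $\ex M$ is a pair $(\Gamma,a)$ with $\Gamma\vdash\ex M:a$. The set of typings is $\sem{\ex M}$. For closed $\ex M$ we regard it as a subset of $D$.
\end{defi}

\begin{lem}[Closedness]\label{l:closed}
Let $\vec x$ list the free variables of $\ex M$. Then $\{(\Gamma,a,s):\Gamma\vdash^s\ex M:a\}$ is closed in $\MM(D)^{\vec x}\times D\times\Nb$. The same holds for bags.
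\end{lem}

\begin{lem}[Substitution]\label{l:subst}
We have $\Theta\vdash^uM\{B/x\}:a$ if and only if there are derivations of $\Gamma,x:\mu\vdash^sM:a$ and $\Delta\vdash^tB:\mu$ with $\Theta=\Gamma+\Delta$ and $u=s+t$.
\end{lem}

Both lemmas are proved by structural induction in Appendix~\ref{a:system}.

\begin{thm}[Subject Reduction and Expansion]\label{t:sr}
Let $\ex M\red\ex M'$. Every derivation of $\Gamma\vdash^s\ex M:a$ yields one of $\Gamma\vdash^{s'}\ex M':a$, and conversely, in such a way that $s$ is finite if and only if $s'$ is. If $\ex M$ is a term, the redex is outer, and the sizes are finite, then $s'<s$.
\end{thm}

\begin{proof}
A derivation for $(\lambda x.M)B$ consists of derivations of $\Gamma,x:\mu\vdash^{s_1}M:a$ and $\Delta\vdash^{s_2}B:\mu$. Its size is $s_1+s_2+|\mu|+1$. Lemma~\ref{l:subst} relates it, in both directions, to a derivation for the reduct of size $s_1+s_2$. As $|\mu|\le s_1+1$, one size is finite exactly when the other is.

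For a redex in a context, replace each of its subderivations. If there are infinitely many, both total sizes are infinite. An outer redex of a term has exactly one.
\end{proof}

\section{Typability and Failure}\label{s:fail}

For $n\in\mathbf N$, let $\vdash_n$ be the system of Fig.~\ref{f:rules}, without sizes, extended with the rule
\[
\rl{T{:}redex_n}\ \frac{\Gamma\vdash_n\lambda x.M:c\qquad\Delta\vdash_nB:\nu\qquad c\equiv_n(\nu\to a)}{\Gamma+\Delta\vdash_n(\lambda x.M)\,B:a}.
\]
Let $\sem{\ex M}_n$ be the corresponding set of typings.

\begin{lem}\label{l:approx}\leavevmode
\begin{enumerate}
\item The sets $\sem{\ex M}_n$ are closed and decreasing, and their intersection is $\sem{\ex M}$.
\item If $\Theta\vdash_nM\{B/x\}:a$, then $\Gamma,x:\mu\vdash_nM:a$ and $\Delta\vdash_nB:\nu$ for some $\Gamma,\Delta,\mu,\nu$ with $\Theta=\Gamma+\Delta$ and $\mu\approx_n\nu$.
\item Every term has a typing in $\vdash_0$.
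\end{enumerate}
\end{lem}

\begin{proof}[Proof (Sketch)]
Parts (1) and (2) follow the proofs of Lemmas~\ref{l:closed} and~\ref{l:subst}. Part (3) holds because $\equiv_0$ relates all types. See Appendix~\ref{a:fail}.
\end{proof}

The \emph{complete development} $(\cdot)^\bullet$ commutes with all constructs, except that
\[
((\lambda x.M)\,B)^\bullet=M^\bullet\{B^\bullet/x\},
\]
with substitution extended bilinearly. By induction, $\ex M\red^*\ex M^\bullet$. The key step is that undoing a development gains one level of accuracy.

\begin{lem}\label{l:gain}
If $\Theta\vdash_nM^\bullet:a$, then $\Theta\vdash_{n+1}M:a$. If moreover $M$ is a redex, then $\Theta\vdash_{n+1}M:a'$ for every $a'\equiv_na$.
\end{lem}

\begin{proof}
By induction on $M$, together with the first claim for bags. Only applications need an argument.

Let $M=(\lambda x.P)B$. By Lemma~\ref{l:approx}(2) and the induction hypothesis, we have $\Gamma,x:\mu\vdash_{n+1}P:a$ and $\Delta\vdash_{n+1}B:\nu$, where $\Theta=\Gamma+\Delta$ and $\mu\approx_n\nu$. By \eqref{e:contr}, $(\mu\to a)\equiv_{n+1}(\nu\to a')$ for every $a'\equiv_na$. Apply $\rl{T{:}redex_{n+1}}$.

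Let $M=P\,B$, where $P$ is not an abstraction. The derivation types a summand $P'B'$ of $P^\bullet B^\bullet$. If it ends with $\rl{T{:}app}$, use the induction hypothesis. Otherwise $P'$ is an abstraction of type $c\equiv_n(\nu\to a)$, where $\nu$ is the type of $B'$. Since $P^\bullet$ has an abstraction among its summands, $P$ is a redex. The second claim for $P$ gives it the type $\nu\to a$ in $\vdash_{n+1}$. Conclude with $\rl{T{:}app}$.
\end{proof}

\begin{thm}[Types Characterize Failure]\label{t:fail}
An expression $\ex M$ fails if and only if $\sem{\ex M}=\emptyset$.
\end{thm}

\begin{proof}
The expression $0$ has no typing, so Theorem~\ref{t:sr} gives one direction. Suppose that $\ex M$ does not fail. For every $n$, the result of $n$ complete developments has a summand, which has a typing in $\vdash_0$. Applying Lemma~\ref{l:gain} $n$ times gives $\sem{\ex M}_n\ne\emptyset$. By Lemma~\ref{l:approx}(1) and compactness, $\sem{\ex M}\ne\emptyset$.
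\end{proof}

\section{A Fully Abstract Model}\label{s:fa}

\subsection{Filters}

A closed term $F$ is a \emph{filter} for $U\subseteq D$ if $\sem F=\{[a]\to a:a\in U\}$. In that case, $\Gamma\vdash F[\ex M]:a$ holds exactly when $\Gamma\vdash\ex M:a$ and $a\in U$. We build filters from $\I$ and four other terms:
\begin{align*}
\mathsf{None}&=\I\,\one & \mathsf{Arr}&=\lambda fgxy.\,f\big[x[(g[y])^!]\big]\\
\mathsf{Or}&=\lambda fg.\,\I[f^!,g^!] & \mathsf{Add}&=\lambda fgxy.\,f\big[\lambda z.x[g[y],z^!]\big][y^!].
\end{align*}

\begin{lem}[Definability]\label{l:filter}
Every clopen $U\subseteq D$ has a filter $F_U$ built from these five terms by ordinary application. It can be computed from a description of $U$ as a union of classes.
\end{lem}

\begin{proof}
The terms $\I$ and $\mathsf{None}$ are filters for $D$ and $\emptyset$. Let $F$ and $G$ be filters for clopen sets $V$ and $W$. By Theorem~\ref{t:sr}, we may compute meanings after substituting them for $f$ and $g$.
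\begin{itemize}
\item $\mathsf{Or}\,F\,G$ reduces to $F+G$, so it is a filter for $V\cup W$.
\item The typings of the bag $[(G[y])^!]$ are $y:\mu\vdash\mu$ with $\mu\in\MM_W$. Hence $\mathsf{Arr}\,F\,G$ is a filter for $\{\mu\to b:\mu\in\MM_W,\ b\in V\}$.
\item The typings of $\lambda z.x[G[y],z^!]$ are
\[
x:[([a]+\mu)\to b],\ y:[a]\ \vdash\ \mu\to b\qquad(a\in W).
\]
Applying $F$ imposes $(\mu\to b)\in V$, and the bag $[y^!]$ adds $\mu$ to the multiset of $y$. Hence $\mathsf{Add}\,F\,G$ is a filter for $\{([a]+\mu)\to b:a\in W,\ (\mu\to b)\in V\}$.
\end{itemize}
It remains to treat the $n$-classes, by induction on $n$. The only $0$-class is $D$. The class of $(m,d)\in D_{n+1}$ consists of the types $\mu\to b$ such that $b\in U_d$, $\mu(U_c)=m(c)$ whenever $m(c)\le n$, and $\mu(U_c)\ge n+1$ otherwise. Let $W$ be the union of the $U_c$ with $m(c)=n+1$. Start from $\mathsf{Arr}\,F_{U_d}\,F_W$. For each $c\in D_n$, apply $\mathsf{Add}$ with second argument $F_{U_c}$ exactly $m(c)$ times. By Lemma~\ref{l:multi}(1), the result is a filter for the class.
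\end{proof}

\subsection{Full Abstraction}

\begin{thm}[Full Abstraction]\label{t:fa}
For all expressions, $\ex M\sqsubseteq\ex M'$ if and only if $\sem{\ex M}\subseteq\sem{\ex M'}$.
\end{thm}

\begin{proof}
Suppose $\sem{\ex M}\subseteq\sem{\ex M'}$. Replacing subderivations at the hole gives $\sem{C\plug{\ex M}}\subseteq\sem{C\plug{\ex M'}}$ for every $C$. Theorem~\ref{t:fail} gives $\ex M\sqsubseteq\ex M'$.

Suppose the inclusion does not hold, and let $\vec x$ list the free variables of both expressions. As $\to$ is injective, there is a type $a$ in $\sem{\lambda\vec x.\ex M}\setminus\sem{\lambda\vec x.\ex M'}$. By Lemma~\ref{l:closed}, some class $U$ containing $a$ is disjoint from $\sem{\lambda\vec x.\ex M'}$. Then $F_U[\lambda\vec x.\ex M']$ is untypable and $F_U[\lambda\vec x.\ex M]$ is typable. By Theorem~\ref{t:fail}, the first fails and the second does not.
\end{proof}

\subsection{Universality}

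For closed sets $S,X\subseteq D$, put
\[
S\cdot X=\{b:(\mu\to b)\in S\text{ for some }\mu\in\MM_X\}.
\]
Then $\sem{M\,N}=\sem M\cdot\sem N$ for closed terms. By compactness and Lemma~\ref{l:multi}(1), this operation yields closed sets and commutes with decreasing intersections in each argument.

For a closed term $G$, let $W_G=\lambda x.G\,(xx)$ and $Y_G=W_G\,W_G$. Then $Y_G\red G\,Y_G$. The next lemma says that recursion denotes a \emph{greatest} fixed point.

\begin{lem}\label{l:gfp}
We have $\sem\Omega=D$ and $\sem{Y_G}=\bigcap_n\sem{G^n\,\Omega}$.
\end{lem}

\begin{proof}
We first show that $X\subseteq\sem G\cdot X$ implies $X\subseteq\sem{Y_G}$, for closed $X$. For each $b\in X$, choose a family $(b_i)_{i\in I(b)}$ in $X$ with $([b_i]_i\to b)\in\sem G$. Iterating these choices gives a tree with root $b$. Let $(d_j)_{j\in J(b)}$ be the family of labels of its other nodes.

For $w:X\to D$, put $\mu_w(b)=[w(d_j)]_{j\in J(b)}$. By \eqref{e:contr}, the map sending $w$ to $b\mapsto(\mu_w(b)\to b)$ is a contraction of $D^X$ with the supremum metric. Let $w$ be its fixed point, and write $\mu=\mu_w$. Then
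\[
w(b)=\mu(b)\to b,\qquad\mu(b)=\sum_{i\in I(b)}\big([w(b_i)]+\mu(b_i)\big).
\]
The first equation gives $x:[w(b)]+\mu(b)\vdash xx:b$ for all $b\in X$. The second then gives $x:\mu(b)\vdash G\,(xx):b$. Thus $\vdash W_G:w(b)$ for all $b\in X$. It follows that $\vdash[W_G^!]:\mu(b)$, and so $\vdash Y_G:b$.

Taking $G=\I$ and $X=D$ gives $\sem\Omega=D$, since $Y_\I\red^*\Omega$. For general $G$, the sets $\sem{G^n\Omega}$ decrease, and each contains $\sem{Y_G}$ by induction on $n$. Their intersection $X$ satisfies $X=\sem G\cdot X$, so it is contained in $\sem{Y_G}$.
\end{proof}

A subset of $D$ is \emph{effectively closed}, or a $\Pi^0_1$ class, if it is the intersection of a computable sequence of clopen sets.

\begin{thm}[Universality]\label{t:univ}
A subset of $D$ is the meaning of a closed term if and only if it is effectively closed.
\end{thm}

\begin{proof}
A class $U$ is disjoint from $\sem M$ exactly when $F_U[M]$ fails. This condition is recursively enumerable, so the closed set $\sem M$ is effectively closed.

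Conversely, let $K=\bigcap_kU_k$ for a computable sequence of clopen sets. We use Kleene's enumerator~\cite[\S8.1]{Bar84}: for every computable sequence of closed ordinary $\lambda$-terms $P_k$, there is a closed ordinary $\lambda$-term $H$ with $H\,\num k=_\beta P_k$ for all numerals $\num k$. Take for $P_k$ the combination defining $F_{U_k}$, abstracted over the five basic terms. Put
\[
\Phi=\lambda k.\,H\,k\ \I\ \mathsf{None}\ \mathsf{Or}\ \mathsf{Arr}\ \mathsf{Add},
\qquad
G=\lambda gk.\,(\Phi\,k)\,[\,g\,(\mathsf{succ}\,k)\,].
\]
By Theorem~\ref{t:sr}, $\Phi\,\num k$ is a filter for $U_k$. Hence $\sem{G\,P\,\num k}=U_k\cap\sem{P\,\num{k+1}}$ for every closed $P$. Since $\sem{\Omega\,\num n}=D$, Lemma~\ref{l:gfp} gives
\[
\sem{Y_G\,\num0}=\bigcap_n\sem{(G^n\Omega)\,\num0}=\bigcap_n(U_0\cap\dots\cap U_{n-1})=K.\qedhere
\]
\end{proof}

\begin{cor}
The closed terms of $\Lambda^r$, modulo contextual equivalence and ordered by $\sqsubseteq$, form a lattice isomorphic to that of the effectively closed subsets of $D$.
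\end{cor}

\section{Must-Solvability}\label{s:must}

\begin{defi}[Finitary Typings]
A typing $(\Gamma,a)\in\sem{\ex M}$ is \emph{finitary} if every derivation of $\Gamma\vdash\ex M:a$ is finite.
\end{defi}

\begin{exa}\label{x:omega}
Every derivation for $\Omega$ is infinite. Otherwise the outer step $\Omega\red\Omega$ would decrease the least finite size. The same therefore holds for every term $\Omega\,B$.
\end{exa}

To solve a term with a finitary typing, we apply it to arguments that confine it to types near that typing.

\subsection{Linear Tests}

\emph{Formulas} are given by $\sigma::=o\mid[\sigma_1,\dots,\sigma_k]\to\sigma$, with $k\ge0$. A formula denotes the type $\hat\sigma$ obtained by reading $o$ as $\iota$. Call such types \emph{simple}. By induction on $n$, every $n$-class contains a simple type.

\begin{lem}[Density]\label{l:dense}
Suppose $\Gamma\vdash M:a$ has a finite derivation, and let $n\in\mathbf N$. Then $M$ has a typing $(\Gamma',a')$ in which $a'\equiv_na$ is simple and each $\Gamma'(x)\approx_n\Gamma(x)$ is a finite multiset of simple types.
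\end{lem}

\begin{proof}
By induction on the size. If $M$ has an outer redex, contract it, apply the induction hypothesis to the typed summand, and expand (Theorem~\ref{t:sr}).

Otherwise $M=\lambda\vec x.y\,B_1\cdots B_k$, and the head variable has a type $\mu_1\to\dots\to\mu_k\to c$. The bags are typed by finitely many smaller derivations for their resources. Replace these using the induction hypothesis, which gives the bags types $\mu_i'\approx_n\mu_i$. Choose a simple $c'\equiv_nc$, and give the head variable the type $\mu_1'\to\dots\to\mu_k'\to c'$. By \eqref{e:contr}, the resulting typing is as required.
\end{proof}

Every formula has the form $\sigma=m_1\to\dots\to m_r\to o$. We define a test $T_\sigma$ and a closed $!$-free term $E_\sigma$ by
\[
T_\sigma(N)=N\,[E_\tau]_{\tau\in m_1}\cdots[E_\tau]_{\tau\in m_r},
\qquad
E_\sigma=\lambda y_1\dots y_r.\,P_1[P_2[\cdots P_q[\I]\cdots]].
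\]
Here $P_1,\dots,P_q$ list the terms $T_\tau(y_i)$ for $i\le r$ and $\tau\in m_i$, with multiplicity. If $q=0$, the body is $\I$. The \emph{depth} of a formula is given by $d(o)=0$ and
\[
d([\sigma_1,\dots,\sigma_k]\to\sigma)=1+\min(d(\sigma),d(\sigma_1),\dots,d(\sigma_k)).
\]
Replacing every $o$ by $[o]\to o$ increases the depth without changing $\hat\sigma$.

\begin{lem}\label{l:tests}\leavevmode
\begin{enumerate}
\item We have $\vdash E_\sigma:\hat\sigma$. If $\Gamma\vdash N:\hat\sigma$, then $\Gamma\vdash T_\sigma(N):\iota$.
\item Let $n\le d(\sigma)$. Every type of $E_\sigma$ is $\equiv_n\hat\sigma$. In every derivation for $T_\sigma(N)$, the type given to $N$ is $\equiv_n\hat\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are by induction on $\sigma$.

(1) Each $T_\tau(y_i)$ has type $\iota=[\iota]\to\iota$ under $y_i:[\hat\tau]$, and $\I$ has type $\iota$. So the body of $E_\sigma$ has type $\iota$, and $E_\sigma$ has type $\hat\sigma$. The claim for $T_\sigma$ follows from the typings of the $E_\tau$.

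(2) In both cases the type in question is $\mu_1\to\dots\to\mu_r\to c$ with $\mu_i=[a_\tau]_{\tau\in m_i}$. Here $a_\tau$ is either the type of $y_i$ in a derivation for $T_\tau(y_i)$, or a type of $E_\tau$. From $n\le d(\sigma)$ we get $r\ge n$, and $d(\tau)\ge n-i$ for $\tau\in m_i$. The induction hypothesis gives $a_\tau\equiv_{n-i}\hat\tau$ for $i\le n$. Apply \eqref{e:contr} $n$ times.
\end{proof}

\subsection{The Characterization}

\begin{lem}\label{l:norm}
If all derivations for an expression are finite, then it reduces to a possibly empty sum of $!$-free normal forms.
\end{lem}

\begin{proof}
It suffices to treat a term $P$. If $P$ is untypable, it reduces to $0$ by Theorem~\ref{t:fail}. Otherwise, by Lemma~\ref{l:closed}, the sizes of its derivations form a closed subset of $\Nb$ that omits $\infty$. They therefore have a maximum, on which we argue by induction.

If $P$ has an outer redex, contract it. By Theorem~\ref{t:sr}, each resulting summand has only finite derivations, and it is untypable or has a smaller maximum.

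Suppose $P$ is an outer normal form, and consider its reusable resources $N^!$ that are not under another~$!$. Any choice of families of derivations for these $N$ extends to a derivation for $P$: working outwards, give each head variable a type that fits its bags. If some such $N$ were typable, infinitely many copies of its derivation would give an infinite derivation for $P$. So each such $N$ reduces to $0$, and $N^!$ disappears. What remains is normal and $!$-free.
\end{proof}

Write $M[\I]^r$ for $M$ applied to $r$ successive bags $[\I]$.

\begin{lem}\label{l:id}
Let $t$ be a closed $!$-free normal form. For all large $r$, the term $t[\I]^r$ reduces to a possibly empty sum of copies of $\I$.
\end{lem}

\begin{proof}
In a $!$-free term, a reduction step leaves one abstraction fewer in each resulting summand. In particular, such terms normalize. Write $t=\lambda x_1\dots x_k.x_j\,\vec B$. We use induction on the number of abstractions in $t$, and then on $j$.

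If $x_1$ does not occur exactly once, then $t[\I]\red0$. Otherwise $t[\I]\red t'$, where $t'$ has as many abstractions as $t$.
\begin{itemize}
\item If $t'$ is not normal, it reduces to a sum of closed normal forms with fewer abstractions. Apply the induction hypothesis to each.
\item If $t'$ is normal and $j>1$, its head variable has index $j-1$. Apply the induction hypothesis.
\item If $t'$ is normal and $j=1$, then $\vec B$ is empty. For $k=1$ we have $t=\I$, and $\I[\I]\red\I$. For $k>1$ we have $t'=\lambda x_2\dots x_k.\I$, and $t'[\I]\red0$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}[Must-Solvability]\label{t:must}
Let $\ex M$ have free variables $\vec x$. The following are equivalent.
\begin{enumerate}
\item $\ex M$ is must-solvable.
\item $\ex M$ has a finitary typing.
\item There are closed $!$-free bags $B_1,\dots,B_k$ such that $(\lambda\vec x.\ex M)\,B_1\cdots B_k$ reduces to a non-empty sum of copies of $\I$.
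\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1).

Assume (1), with linear context $C$. A non-empty sum of identities is typable and has only finite derivations. By Theorem~\ref{t:sr}, the same holds for $C\plug{\ex M}$. A derivation for $C\plug{\ex M}$ has exactly one subderivation at the hole, say of $\Gamma\vdash\ex M:a$. Any other derivation of this judgment can take its place, and so must be finite. This proves (2).

Assume (2). Abstraction preserves finitary typings, so we may suppose that $\ex M$ is closed, with a finitary type $a$. By Lemma~\ref{l:closed}, the set of types $b$ with $\vdash^\infty\ex M:b$ is closed. It omits $a$, and hence it omits the $n$-class of $a$ for some $n$. Lemma~\ref{l:dense} gives a formula $\sigma$ with $\hat\sigma\equiv_na$ and $\vdash\ex M:\hat\sigma$. We may take $d(\sigma)\ge n$.

Put $\ex P=T_\sigma(\ex M)$. By Lemma~\ref{l:tests}(2), each derivation for $\ex P$ uses $\ex M$ at a type in the $n$-class of $a$. The bags of $T_\sigma$ are $!$-free, so the whole derivation is finite. By Lemmas~\ref{l:norm} and~\ref{l:id}, $\ex P[\I]^r$ reduces to a sum of identities for some $r$.

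By Lemma~\ref{l:tests}(1), $\ex P$ has type $\iota=[\iota]\to\iota$. Since $\I$ also has type $\iota$, so does $\ex P[\I]^r$. The sum is therefore non-empty, which proves (3).
\end{proof}

\begin{exa}[Cont.\ Example~\ref{x:omega}]
Let $M$ be closed. If $M$ is typable, then $\Omega[M]$ has every type, always by an infinite derivation. Hence $\I+\Omega[M]$ is must-solvable exactly when $M$ fails. The observation in Theorem~\ref{t:fa} is thus a special case of must-solvability.
\end{exa}

\subsection{Undecidability}

An expression is may-solvable exactly when it reduces to a sum containing an outer normal form~\cite{PR10a}. Call an expression \emph{$\Omega$-normal} if all its redexes are occurrences of $\Omega$. Such an expression reduces only to itself, so its may-solvability is decided by inspection. The next theorem excludes any characterization of must-solvability as reducibility to a decidable class of expressions.

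\begin{thm}\label{t:undec}
Must-solvability of $\Omega$-normal expressions is $\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
Must-solvability is recursively enumerable by definition. Solvability of polynomial equations over $\mathbf N$ is $\Sigma^0_1$-complete~\cite{Mat93}. By naming subterms and copying unknowns, we can turn such an equation into a finite system consisting of:
\begin{itemize}
\item one equation $e=1$;
\item equations $\sum_{u\in P}u=\sum_{u\in Q}u$, where $P$ and $Q$ are disjoint sets of unknowns;
\item products $z=f\cdot v$, where $z,f,v,e$ are distinct and neither $z$ nor $f$ occurs in another product.
\end{itemize}
Regard the unknowns as variables, and let $V$ consist of them and a fresh variable $h$. For an environment $\Gamma$, put $n_u=|\Gamma(u)|$. Call $\Gamma$ \emph{bounded} if it is empty outside $V$ and all $n_u$ are finite. The \emph{width} of a type $\mu\to b$ is $|\mu|$.

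\emph{Proposing values.} Let $A$ be the normal form $h\,B$, where $B$ contains the linear resource $e$, the resource $(f[z^!])^!$ for each product, and $u^!$ for each unknown $u$ not yet used. If $\Gamma\vdash A:a$ has a finite derivation, then $\Gamma$ is bounded, $n_e=1$, and for each product the widths of the members of $\Gamma(f)$ add up to $n_z$. All finite values and widths subject to these conditions arise in this way. Conversely, if $\Gamma$ is bounded, every derivation of $\Gamma\vdash A:a$ is finite, because each premise of $\rl{T{:}!}$ uses a member of $\Gamma$.

\emph{Diverging on wrong values.} For $X\subseteq V$, write $\overline X$ for the expression $\sum_{u\in X}u$. Recall that $\Omega$ has every type. Thus $\Omega\,B$ has every type in each environment that types $B$. For bounded $\Gamma$ and any $a$, each expression below has the typing $(\Gamma,a)$ exactly under the condition on its right:
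\[
\begin{array}{l@{\qquad}l}
\Omega\big[\,\overline P,\ \overline P^{\,!},\ (\Omega[\overline P,\overline Q])^!,\ \overline{V\setminus(P\cup Q)}^{\,!}\,\big]
&\sum_{u\in P}n_u>\sum_{u\in Q}n_u,\\[2mm]
\Omega\big[\,f[(\Omega[v])^!],\ v,\ \overline V^{\,!}\,\big]
&\text{some member of $\Gamma(f)$ has width }<n_v,\\[2mm]
\Omega\big[\,f[\Omega,\Omega^!,(\Omega[v])^!],\ \overline{V\setminus\{v\}}^{\,!}\,\big]
&\text{some member of $\Gamma(f)$ has width }>n_v.
\end{array}
\]
In the first line, each use of a variable in $Q$ is paired with a use of one in $P$, and at least one further use of $P$ remains. In the second, each argument of the displayed $f$ takes one member of $\Gamma(v)$, and at least one member is left over. In the third, every member of $\Gamma(v)$ supplies an argument of $f$, and there is at least one further argument.

Let $\ex B$ be the sum of the first expression for both orientations of every linear equation, and of the other two for every product. Then $A+\ex B$ is $\Omega$-normal. By Example~\ref{x:omega}, all derivations for $\ex B$ are infinite. So the finitary typings of $A+\ex B$ are the typings of $A$ with bounded environment that are not typings of $\ex B$.

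In such a typing, the numbers $n_u$ satisfy the linear equations. Moreover, all members of $\Gamma(f)$ have width $n_v$, whence $n_z=n_fn_v$. Conversely, a solution of the system gives such a typing, by choosing all these widths equal to $n_v$. By Theorem~\ref{t:must}, $A+\ex B$ is must-solvable exactly when the system has a solution.
\end{proof}

\section{Related Work}\label{s:rw}

\subsubsection*{Solvability}
Pagani and Ronchi Della Rocca characterize may-solvability by outer normal forms and by finite non-idempotent intersection types~\cite{PR10a,PR10b}. Dominici, Ronchi Della Rocca, and Tranquilli add an abstract machine for it~\cite{DRT12}. Our rules have the same shape as those of~\cite{PR10a}, and the decrease of derivation size is the argument used there and by de Carvalho~\cite{dC18}. Finite derivations record the branches that converge. Must-solvability also depends on the branches that diverge, and the infinite derivations record those.

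\subsubsection*{Full Abstraction for Resource Calculi}
Boudol, Curien, and Lavatelli obtain full abstraction for a lazy resource calculus with convergence testing~\cite{BCL99}. Bucciarelli, Carraro, Ehrhard, and Manzonetto obtain it for $\Lambda^r$ with tests, and for the $!$-free fragment without tests~\cite{BCEM12}. Breuvart refuted the conjecture that their model is fully abstract for $\Lambda^r$ itself~\cite{Bre13}. Manzonetto and Pagani prove a separation theorem for normal forms~\cite{MP11}. All these results concern convergence of some branch. Our terms $E_\sigma$ and $T_\sigma$ follow the mutual definition of points and tests in~\cite{BCEM12}, with the identity in place of the test operators. Theorem~\ref{t:univ} is a universality result in the sense of Plotkin~\cite{Plo77}.

\subsubsection*{Infinite Multisets}
Carraro, Ehrhard, and Salibra use infinite multiplicities to build relational models in which unsolvable terms can have non-empty meaning~\cite{CES10}. Grellois and Melli\`es use countable multisets to interpret coinductive fixed points~\cite{GM15}. The closest precedent for Theorem~\ref{t:fail} is Vial's theorem that every ordinary $\lambda$-term is typable with coinductive types and countable multisets~\cite{Via18}. His proof tracks positions in derivations and draws on first-order model theory. Ordinary $\lambda$-terms never fail, so Theorem~\ref{t:fail} gives the analogous statement for $D$.

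Semiring-valued measures on clopen sets are studied by Gehrke, Petri\c{s}an, and Reggio~\cite{GPR17} and by Reggio~\cite{Reg20}. Our $\MM(X)$ is an instance of that construction. The use of compact sets for demonic choice goes back to Smyth's powerdomain~\cite{Smy78}. The levels in Lemma~\ref{l:gain} adapt the indexed reductions of Hyland and Wadsworth~\cite{Hyl76,Wad76}.

\section{Concluding Remarks}\label{s:concl}

\subsubsection*{Summary}
One type system describes two demonic properties of the resource calculus. A term fails when it has no typing, and it is must-solvable when it has a finitary typing. The typings of a term form a fully abstract model for failure, in which exactly the effectively closed sets are definable.

\subsubsection*{Future Work}
\begin{itemize}
\item Theorem~\ref{t:must} characterizes must-solvability, but not the contextual equivalence that it induces. We leave that equivalence open.
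\item Under the lazy failure of~\cite{PNP23}, a divergent head can hide a failing argument. A fully abstract model for that calculus may need to record the order in which resources are requested, as session types do.
\item By Theorem~\ref{t:fa}, a process encoding of $\Lambda^r$ is fully abstract for failure exactly when it identifies the terms with the same typings. It would be interesting to find a session-typed calculus that admits such an encoding.
\end{itemize}

\appendix

\section{Appendix to \S\,\ref{ss:multi}}\label{a:multi}

\begin{proof}[Proof of Lemma~\ref{l:multi}]
(1) Define the \emph{multiplicity} of $a$ in $\mu$ as $m_\mu(a)=\min\{\mu(U):U\text{ clopen},\ a\in U\}$. We claim that $\mu(U)=\sum_{a\in U}m_\mu(a)$ for every clopen $U$.

If some point of $U$ has infinite multiplicity, both sides are infinite. Otherwise each $a\in U$ has a clopen neighborhood $V_a\subseteq U$ with $\mu(V_a)=m_\mu(a)<\infty$. A clopen subset of $V_a$ has measure $m_\mu(a)$ if it contains $a$, and $0$ if not. So the claim holds for such subsets. By compactness, $U$ is a finite disjoint union of them, and the claim follows.

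The \emph{canonical family} of $\mu$ has $m_\mu(a)$ copies of $a$ if this number is finite, and $\mathfrak c$ copies otherwise. By the claim, its multiset is $\mu$. If $\mu\in\MM_R$, then points outside $R$ have multiplicity $0$, so this family lies in $R$. The converse inclusion and the closedness of $\MM_R$ are immediate. Finally, a clopen set disjoint from a decreasing intersection of closed sets is disjoint from one of them. This gives the statement on intersections.

(2) Fix a clopen $U\subseteq X$ and $t\in\mathbf N$. The continuous function $y\mapsto\min(t,f(y)(U))$ takes constant values $v_1,\dots,v_r$ on the parts $V_1,\dots,V_r$ of a clopen partition of $Y$. With $\nu=[y_i]_{i\in I}$ and $0\cdot\infty=0$, we have
\[
\min\Big(t,\sum_if(y_i)(U)\Big)=\min\Big(t,\sum_kv_k\,\nu(V_k)\Big).
\]
The right side is a continuous function of $\nu$. These truncations determine a multiset and generate the topology of $\MM(X)$.

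(3) A \emph{cluster point} of a family is a point each of whose neighborhoods contains members at infinitely many indices. These are the points of infinite multiplicity in its multiset. Every other point occurs in the family exactly as often as its multiplicity. Call a family \emph{saturated} if every cluster point occurs $\mathfrak c$ times. A saturated family is thus the canonical family of its multiset, up to reindexing.

Adding $\mathfrak c$ copies of each cluster point saturates a family. This does not change its multiset or leave a closed set containing it. Saturate $(y_i)$ and $(z_j)$ in this way. By (2), the assumed equation still holds.

Let $(x_{ik})_{k\in K_i}$ be the canonical family of $f(y_i)$. We show that the combined family $(x_{ik})_{i,k}$ is saturated. Let $x$ be one of its cluster points. If $x$ has infinite multiplicity in some $f(y_i)$, it already occurs $\mathfrak c$ times.

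Otherwise, for each clopen neighborhood $U$ of $x$, the clopen set $Y_U=\{y:f(y)(U)\ge1\}$ contains $y_i$ for infinitely many $i$. Indeed, if only finitely many $i$ contributed, a smaller neighborhood of $x$ would contain only finitely many members of the combined family. So each $Y_U$ meets the closed set of cluster points of $(y_i)$. The sets $Y_U$ shrink with $U$. By compactness, some cluster point $y$ lies in all of them. Then $x$ has positive multiplicity in $f(y)$, and $y$ occurs $\mathfrak c$ times among the $y_i$. Hence $x$ occurs $\mathfrak c$ times.

The same argument, applied to $z\mapsto[g(z)]$, shows that $(g(z_j))_j$ is saturated. The two saturated families have the same multiset, so they differ by a bijection of index sets. Take for $J_i$ the image of $\{i\}\times K_i$.
\end{proof}

\section{Appendix to \S\,\ref{ss:system}}\label{a:system}

\begin{proof}[Proof of Lemma~\ref{l:closed}]
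By induction on terms and bags. For every construct except $[N^!]$, the admissible tuples of premises form a closed subset of a product of spaces, and the conclusion is a continuous function of the tuple. For a variable, the conclusion is a continuous function of $a\in D$.

For $[N^!]$, let $R$ be the closed set of triples for $N$. By Lemma~\ref{l:multi}(1,2), the conclusions form a continuous image of $\MM_R$. Sums give finite unions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:subst}]
Let $B=[L_1,\dots,L_k,\ex E^!]$. We prove the following for every term or bag $A$ and every $S\subseteq\{1,\dots,k\}$, where $\alpha$ is a type or a multiset as appropriate:
\begin{quote}
$\Theta\vdash^uA^S:\alpha$ if and only if $\Gamma,x:\mu\vdash^sA:\alpha$ and $\Delta\vdash^tB_S:\mu$ for some data with $\Theta=\Gamma+\Delta$ and $u=s+t$.
\end{quote}

A derivation for $B_S$ amounts to a family of tuples $z_j=(l_j,\Delta_j,b_j,t_j)$. Each satisfies either $l_j\in S$ and $\Delta_j\vdash^{t_j}L_{l_j}:b_j$, or $l_j=0$ and $\Delta_j\vdash^{t_j}\ex E:b_j$. Each $l\in S$ occurs exactly once. The conclusion has environment $\sum_j\Delta_j$, type $[b_j]_j$, and size $\sum_jt_j$. By Lemma~\ref{l:closed}, the possible tuples form a closed set. We use two operations on such derivations.

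\emph{Merging.} If $S=\biguplus_iS_i$ and $\Delta_i\vdash^{t_i}B_{S_i}:\mu_i$ for all $i$, then the union of the families derives $\sum_i\Delta_i\vdash^{\sum_it_i}B_S:\sum_i\mu_i$.

\emph{Splitting.} Let $(y_i)$ be a family in a closed set $R$, let $f$ be continuous, and suppose $\Delta\vdash^tB_S:\sum_if(y_i)$. Apply Lemma~\ref{l:multi}(3) with $g(z_j)=b_j$. The multiset of the $z_j$ is unchanged. So each $l\in S$ still occurs once, and $\Delta$ and $t$ are unchanged by Lemma~\ref{l:multi}(2). For the enlarged family $(y_i)$, we obtain $S=\biguplus_iS_i$ and derivations $\Delta_i\vdash^{t_i}B_{S_i}:f(y_i)$ with $\sum_i\Delta_i=\Delta$ and $\sum_it_i=t$. A finite family $(y_i)$ is not enlarged, since its multiset is unchanged.

We now argue by induction on $A$.
\begin{enumerate}
\item $A=x$. Here $\mu=[a]$, where $\alpha=a$. A derivation giving $B_S$ this type has exactly one tuple. It is therefore a derivation for $L_l$ if $S=\{l\}$, and for $\ex E$ if $S=\emptyset$. There is none if $|S|\ge2$. This agrees with the definition of $x^S$.
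\item $A=y\ne x$ or $A=\one$. Here $\mu=[\,]$. The family of tuples must be empty, which is possible exactly when $S=\emptyset$.
\item $A=\lambda y.M$ or $A=[L]$. Use the induction hypothesis. In the first case, choose $y$ not free in $B$, so that $\Delta(y)=[\,]$.
\item $A$ is an application or a concatenation. From left to right, apply the induction hypothesis to both premises and merge. From right to left, split along the two multisets assigned to $x$ and apply the induction hypothesis. The last rule contributes the same size on both sides.
\item $A=[N^!]$. A derivation for $A^S$ amounts to a family of derivations for expressions $N^{S_i}$, where $S=\biguplus_iS_i$. The non-empty $S_i$ form the partition in the definition of $A^S$.

From left to right, apply the induction hypothesis to each member and merge. From right to left, let $y_i$ be the triple of environment, type, and size in the $i$th premise of $\rl{T{:}!}$, and let $f(y_i)$ be the multiset it assigns to $x$. These triples lie in the closed set of derivable triples for $N$. Split. The enlarged family still consists of derivable triples, and it yields the same conclusion by Lemma~\ref{l:multi}(2). Apply the induction hypothesis to each member.\qedhere
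\end{enumerate}
\end{proof}

\section{Appendix to \S\,\ref{s:fail}}\label{a:fail}

\begin{proof}[Proof of Lemma~\ref{l:approx}]
(1) The side condition $c\equiv_n(\nu\to a)$ defines a closed set of triples $(c,\nu,a)$. These sets decrease with $n$, and their intersection is given by $c=\nu\to a$. As in the proof of Lemma~\ref{l:closed}, the set $\sem{\ex M}_n$ is built by products, intersections with closed conditions, continuous images, finite unions, and the operation $R\mapsto\MM_R$. Each of these preserves compactness and commutes with decreasing intersections of compact sets. The claim follows by structural induction.

(2) Repeat the left-to-right induction for Lemma~\ref{l:subst}, without sizes, allowing $B_S$ a type $\nu\approx_n\mu$. Merging is valid in $\vdash_n$ and preserves $\approx_n$, so all the earlier cases go through.

There is one new case. Let $A=P\,B'$, and suppose a summand $P'B''$ of $P^{S_1}B'^{S_2}$ is typed by $\rl{T{:}redex_n}$. Then $P'$ is an abstraction of type $c\equiv_n(\kappa\to a)$, where $\kappa$ is the type of $B''$. So $P$ is either an abstraction or the variable $x$.
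\begin{itemize}
\item If $P$ is an abstraction, apply the induction hypothesis to both premises, use $\rl{T{:}redex_n}$ again, and merge.
\item If $P=x$, the derivation for $P'$ gives $B_{S_1}$ the type $[c]$. Give this occurrence of $x$ the type $\kappa\to a$, and note that $[\kappa\to a]\approx_n[c]$. Apply the induction hypothesis to $B'$, use $\rl{T{:}app}$, and merge.
\end{itemize}

(3) We show by induction that every term has a typing in $\vdash_0$, and that a term other than an abstraction can be given any result type. Variables and abstractions are immediate. For $P\,B$, type the linear resources of $B$ by induction, and use the empty family for each reusable resource. This gives $B$ some type $\nu$. Let $a$ be arbitrary. If $P$ is an abstraction, take any typing of $P$ and apply $\rl{T{:}redex_0}$. Otherwise, give $P$ the type $\nu\to a$ and apply $\rl{T{:}app}$.
\end{proof}

\end{document}
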